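\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\ch}{ch}
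\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{$\delta$-Forms and Improper Intersections on Formal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihatsch expressed artinian intersection numbers on special formal schemes as integrals of $\delta$-forms on generic fibers. We extend his formula to all intersections that are proper schemes, of any dimension. We also remove his Cohen--Macaulay hypothesis and, on regular formal schemes, his complete intersection hypothesis. The integrand is a canonical Green $\delta$-form that we attach to every perfect complex. For arbitrary perfect complexes on singular formal schemes it computes a Dutta multiplicity, and in that generality no $\delta$-form computes the Euler characteristic. Finally, we disprove Mihatsch's conjecture on Green $\delta$-forms for local complete intersections in every codimension $\geq 2$, and we prove a corrected version.
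\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(k,v)$ be a complete discretely valued field with ring of integers $\cO_k$, residue field $\kappa$ and uniformizer $\pi$, where $v(\pi)=1$. A divisor $\cD$ on a regular proper model of a curve $C/k$ has a Green function $g_\cD$ on the Berkovich space of $C$, with a curvature measure $\omega_\cD$. Two divisors with disjoint generic fibers then satisfy
\begin{equation}\label{eq:curve}
\cD_1\cdot\cD_2=\int_{D_1}g_{\cD_2}+\int_C g_{\cD_1}\,\omega_{\cD_2},
\end{equation}
cf.\ \cite{SZh} and \cite[\S1]{Mih}. Mihatsch \cite{Mih} developed a theory of $\delta$-forms on Berkovich spaces and used it to prove a version of \eqref{eq:curve} in higher codimension.

We recall his result. By a \emph{model} we mean a separated, flat, special formal $\cO_k$-scheme $\cX$ that is purely of some formal dimension $n+1$. Generic fibers are denoted by roman letters, $\spe:X\to\cX$ is the specialization map, and $X^\circ=X\setminus\partial X$. A closed formal subscheme $\cZ=V(\cI)$ of codimension $r$ defines a function and a $\delta$-form on $X^\circ\setminus Z$,
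\begin{equation}\label{eq:gamma}
\phi_\cZ(x)=\min\{v(f(x))\mid f\in\cI_{\spe(x)}\},\qquad \gamma=\phi_\cZ\,(-d'd''\phi_\cZ)^{r-1}.
\end{equation}
Let $\cY\subseteq\cX$ be a flat closed formal subscheme, purely of formal dimension $r$. Assume that $\cZ$ is a local complete intersection, that $\cY$ is Cohen--Macaulay, and that $\cY\cap\cZ$ is artinian. Then \cite[Thm.~5.11]{Mih} states that
\begin{equation}\label{eq:old}
\int_{Y^\circ}\gamma=\len_{\cO_k}\cO_{\cY\cap\cZ}.
\end{equation}
Mihatsch asks in \cite[\S1.4]{Mih} for an extension to improper intersections. He notes that it needs a different integrand and suggests that Koszul complexes should play a role. The present article gives such an extension. It applies whenever $\cY\cap\cZ$ is a proper scheme, which is the usual condition for defining the intersection number
\[
\cY\cdot\cZ:=\chi(\cO_\cY\Lot\cO_\cZ)=\sum_i(-1)^i\len_{\cO_k}H^i(\cX,\cO_\cY\Lot\cO_\cZ).
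\]
Models are not assumed to be $\pi$-adic or algebraizable, and we use no resolution of singularities.

Several earlier works are closely related. Real-valued forms on Berkovich spaces are due to Chambert-Loir--Ducros \cite{CLD}, and $\delta$-forms were introduced by Gubler--K\"unnemann \cite{GK}. For products of divisors on projective varieties, local heights are computed by $\delta$-forms in \cite{GK} and in the recent work of Burgos Gil--Gubler--K\"unnemann \cite{BGK}. Bloch--Gillet--Soul\'e \cite{BlGS} treat cycles of any codimension on smooth proper varieties, assuming resolution of singularities; also see Gao \cite{Gao}. Their forms and currents are by definition Chow classes on special fibers, and this idea motivates our \S\ref{ss:chern}. In their framework, Dubocs \cite{Dub} has recently constructed Green currents for zero loci of regular sections. Formula \eqref{eq:lci} below is the $\delta$-form counterpart of his formula and of its archimedean model \cite[\S1.2.3]{BoGS}.

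The next three subsections state our results and indicate the proofs.

\subsection{Green Forms}
Let $\cF$ be a perfect complex on a model $\cX$ with support on a closed formal subscheme $\cZ$. For every $r\geq1$ we construct $\delta$-forms
\[
\omega_r(\cF)\in B^{r,r}(X^\circ),\qquad g_r(\cF)\in B^{r-1,r-1}(X^\circ\setminus Z).
\]
They involve no choices and commute with all pullbacks. If $\cZ$ is purely of codimension $r$ and $\cO_\cZ$ is perfect, we write $\omega_\cZ=\omega_r(\cO_\cZ)$ and $g_\cZ=g_r(\cO_\cZ)$.

\begin{thm}[cf.\ Thm.~\ref{thm:green}]\label{thm:A}
Let $\cZ\subseteq\cX$ be purely of codimension $r\geq1$. Assume that $\cZ$ is a local complete intersection or that $\cX$ is regular. Then $\delta_Z+d'd''[g_\cZ]=\omega_\cZ$ on $X^\circ$.
\end{thm}

For a local complete intersection with normal bundle $N$, our form is
\begin{equation}\label{eq:lci}
g_\cZ=\phi_\cZ\sum_{i=0}^{r-1}\omega(c_i(N))\wedge(-d'd''\phi_\cZ)^{r-1-i}.
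\end{equation}
Here $\omega(c_i(N))$ is a Chern $\delta$-form on $\{\phi_\cZ>0\}$, and the product is extended by zero. The term with $i=0$ is $\gamma$. It is conjectured in \cite[Conj.~5.9]{Mih} that $\gamma$ alone is a Green $\delta$-form. We show that this is false for every $r\geq2$, already for a line in $\mathbb P^{r+1}$, cf.\ Prop.~\ref{prop:counter}.

\subsection{Intersection Numbers}
The following is our main result.

\begin{thm}[cf.\ Thm.~\ref{thm:main}]\label{thm:B}
Let $\cZ\subseteq\cX$ be as in Thm.~\ref{thm:A}. Let $\cY\subseteq\cX$ be a flat closed formal subscheme, purely of formal dimension $r$, such that $\cY\cap\cZ$ is a proper scheme. Then $g_\cZ\vert_{Y^\circ}$ has finite support and
\[
\cY\cdot\cZ=\int_{Y^\circ}g_\cZ.
\]
\end{thm}

This contains \eqref{eq:old}, cf.\ Rmk.~\ref{rmk:old}. Non-artinian intersections are common on Rapoport--Zink spaces. For example, Thm.~\ref{thm:main} applies to the intersection problems of \cite{WZh} and \cite{KR}. Allowing vertical components, we obtain \eqref{eq:curve} in all dimensions.

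\begin{thm}[cf.\ Thm.~\ref{thm:star}]\label{thm:C}
Let $\cX$ be regular. Let $\cY$ and $\cZ$ be purely of formal dimensions $r$ and $n+1-r$, with $1\leq r\leq n$, and let $\cY\cap\cZ$ be a proper scheme. Then
\[
\cY\cdot\cZ=\int_{X^\circ}g_{n+1}(\cO_\cY\Lot\cO_\cZ).
\]
If moreover the $\pi$-power torsion of $\cO_\cY$ is supported on a proper scheme, then
\[
\cY\cdot\cZ=\int_{Y^\circ}g_\cZ+\int_{X^\circ\setminus Y}g_\cY\wedge\omega_\cZ.
\]
\end{thm}

The torsion condition is automatic if $\cX$ is $\pi$-adic and proper. It cannot be dropped in general, cf.\ Ex.~\ref{ex:torsion}.

For an arbitrary perfect complex on an arbitrary model, Thm.~\ref{thm:main} still evaluates $\int_{Y^\circ}g_r(\cF)$. The answer is a limit of Euler characteristics of Adams operations, which is a global version of the Dutta multiplicity, cf.\ \cite{KuR}. In this generality no $\delta$-form computes $\chi(\cF\Lot\cO_\cY)$ for all $\cY$, cf.\ Prop.~\ref{prop:sharp}. We do not treat non-discrete valuations, or metrics that do not come from models.

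\subsection{Outline of the Proofs}
In \S\ref{s:chern} we attach $\delta$-forms to Chern classes of bundles that are only given on a closed subset of the special fiber. In \S\ref{s:adams} we blow up determinantal ideals, following Hu--Li \cite{HL}, which decomposes $\cF$ into vector bundles on Cartier divisors. These pieces define $g_r(\cF)$. They also determine the leading term of $\chi(\psi^e\cF\Lot\cO_\cY)$ as $e\to\infty$, where $\psi$ is the second Adams operation. On regular models, we show that there are no lower terms by adapting the weight argument of Gillet--Soul\'e \cite{GS} to formal schemes. The theorems are deduced in \S\ref{s:int}, and \S\ref{s:ex} contains the counterexamples.

\section{Chern $\delta$-Forms}\label{s:chern}

\subsection{Models and Charts}
We use the following facts about the sheaf $B$ of $\delta$-forms on a boundaryless analytic space that is purely of dimension $n$.
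\begin{enumerate}
\item[(D1)] $\delta$-Forms pull back along all morphisms, compatibly with $\wedge$, $d'$ and $d''$. Piecewise smooth (pws) functions are $\delta$-forms, and multiplication by them is computed pointwise on skeletons \cite[Thm.~4.5, Prop.~4.7, Rmk.~4.3]{Mih}.
\item[(D2)] A $\delta$-form of bidegree $(p,q)$ vanishes near every Zariski closed subset of dimension $<\max\{p,q\}$ \cite[Cor.~4.9]{Mih}.
\item[(D3)] Stokes' Theorem holds, and $\delta$-forms embed into currents \cite[Prop.~4.11]{Mih}.
\item[(D4)] Integrals are additive over irreducible components, counted with multiplicities. Pullback along a finite flat map multiplies them by the degree \cite[Lems.~3.14, 3.15, Props.~2.22, 2.44]{Mih}.
\item[(D5)] Let $\sigma$ be an invertible meromorphic section of a line bundle $\bar L$ with pws metric, and let $\eta\in B_c^{n-1,n-1}$. Then \cite[Cor.~5.6]{Mih}
\[
\int v(\sigma)\,d'd''\eta+\int_{\dv(\sigma)}\eta=\int c_1(\bar L)\wedge\eta.
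\]
\end{enumerate}

For special formal schemes, their generic fibers and their blow-ups, we refer to \cite[\S1]{Ber}, \cite[\S7]{dJ} and \cite[\S2]{Nic}. Their coordinate rings are excellent. A blow-up of a model is again a model, and on generic fibers it is an isomorphism away from the center. It is called admissible if its ideal contains a power of $\pi$.

Let $\cX$ be a model. The \emph{tube} of a closed subset $S\subseteq\cX_\red$ is the open set $\tube S=X^\circ\cap\spe^{-1}(S)$. For $x\in X$, let $W_x\subseteq\cX_\red$ be the closure of $\spe(x)$.

\begin{lem}\label{lem:interior}
A point $x\in X$ lies in $X^\circ$ if and only if $W_x$ is proper over $\kappa$.
\end{lem}
\begin{proof}
For $\pi$-adic $\cX$ this is Temkin's criterion \cite[Thm.~4.1]{Tem}, cf.\ \cite[App.~A]{Vil}. In general, let $J$ be the largest ideal of definition of an affine open $\Spf A$. The $\pi$-adic completions $A_m$ of the rings $A[\pi^{-1}J^m]$ glue to a $\pi$-adic model $\cX_m\to\cX$ with generic fiber $X_m=\{\phi_{\cX_\red}\geq1/m\}$ \cite[\S7.1]{dJ}. Take $m$ with $\phi_{\cX_\red}(x)>1/m$. Then $X_m$ is a neighborhood of $x$. Moreover, $\pi^{-1}J^m$ maps to zero in the residue field of $\mathcal H(x)$, so $A$ and $A_m$ have the same image in that field. Thus $W_x$ is the same for $\cX_m$ and $\cX$.
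\end{proof}

Hence morphisms of models preserve interiors, and a proper morphism $b:\cX'\to\cX$ satisfies $b^{-1}(X^\circ)=X'^\circ$.

An \emph{affinoid model} is an admissible blow-up $\cK$ of an affine $\pi$-adic model $\Spf A$. By formal GAGA, we identify $\cK$ with a projective $A$-scheme, and likewise for its coherent sheaves and perfect complexes. In particular, $\cK_\red$ is quasi-projective. A \emph{chart at} $x\in X^\circ$ is a morphism $\cK\to\cX$ from an affinoid model that identifies $K$ with an affinoid neighborhood of $x$. Raynaud's theorem \cite[Thm.~4.1]{BL}, applied to the $\cX_m$, shows that there are arbitrarily small charts at $x$ and that any two are dominated by a third. It also shows that, for a morphism of models $h$, every chart at $h(x)$ receives a compatible map from a chart at $x$.

We call $x\in X^\circ$ a \emph{vertex} of $\cX$ if $\dim W_x=n$. Let $W\subseteq\cX_\red$ be a proper variety of dimension $n$ with generic point $\xi\in\Spf A$. The ring $A_\xi$ has dimension $1$. So the points $x$ above $\xi$ are finite in number: they correspond to the pairs of a minimal prime $\mathfrak p\subset A_\xi$ and a maximal ideal of the normalization of $A_\xi/\mathfrak p$. The ring $\cO_{X,x}$ is artinian. It has the same length as $A_{\mathfrak p}$, because passage to generic fibers is flat and preserves reducedness (use \cite[Lem.~7.1.9]{dJ} and excellence). Let $\kappa(x)$ be the residue field of $\mathcal H(x)$ and put
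\[
m(x)=\len(\cO_{X,x})\cdot[v(\mathcal H(x)^\times):\mathbb Z]\cdot[\kappa(x):\kappa(\xi)].
\]
By \cite[Ex.~1.2.3, Lem.~A.2.7]{Ful}, every effective Cartier divisor $\cD$ satisfies
\begin{equation}\label{eq:length}
\len\cO_{\cD,\xi}=\sum_{\spe(x)=\xi}m(x)\,\phi_\cD(x).
\end{equation}

Let $P$ be a polynomial of degree $n$ in Chern classes on $W_x$. We set
\[
M_x(P)=\begin{cases}m(x)\deg(P\cap[W_x])&\text{if $x$ is a vertex,}\\0&\text{otherwise.}\end{cases}
\]
By the projection formula, $M_x(P)$ does not change if we pull $P$ back to a chart at $x$.

\subsection{Line Bundles}
A line bundle $\cL$ on a model induces a metric on its generic fiber. If $\cL$ is generated by $\sigma_0,\ldots,\sigma_d$, then $v(\sigma)=-\min_iv(\sigma_i/\sigma)$. On a chart, every line bundle is a difference of globally generated ones. So the metric is pws on $X^\circ$. Its curvature $c_1(\bar\cL)$ is locally of the form $t_f^\star(C)$, for toric coordinates $f$ and a tropical cycle $C$ with constant weights. Given a polynomial $Q$ in classes $c_1(\cL_i)$, we write $\bar Q$ for the same polynomial in the forms $c_1(\bar\cL_i)$.

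The next result identifies top degree products with the measures of Chambert-Loir \cite{CL}. Its analogs in the formalisms of \cite{CLD} and \cite{GK} are proved there. We include a proof for the present one.

\begin{prop}\label{prop:mass}
Let $\cK$ be an affinoid model and $Q=c_1(\cL_1)\cdots c_1(\cL_n)$. Then $\bar Q=\sum_xM_x(Q)\,\delta_x$ on $K^\circ$.
\end{prop}
\begin{proof}
The form $\bar Q$ has tridegree $(0,0,n)$, so it is a locally finite sum of Dirac measures.

\emph{Step 1: $\bar Q$ is supported on vertices.} Let $x\in K^\circ$ with $d=\dim W_x<n$, and let $\cL$ be ample. Some power of $\cL$ has sections $\sigma_0,\ldots,\sigma_d$ without common zero on the projective variety $W_x$. They compute its metric on the neighborhood $\tube{W_x}$ of $x$. Near $x$ we may discard those that vanish at $x$. So $c_1(\bar\cL)$ is pulled back from a real vector space of dimension $\leq d$, and $c_1(\bar\cL)^n=0$ near $x$. The ample bundles form a semigroup that generates the Picard group, so polarization gives $\bar Q=0$ near $x$.

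\emph{Step 2: Let $\cD$ be an effective Cartier divisor that is a proper scheme, and assume that $\phi_\cD$ has compact support in $K^\circ$. Then}
\begin{equation}\label{eq:step2}
\int_{K^\circ}\phi_\cD\,\bar Q=\deg(Q\cap[\cD]).
\end{equation}
Flat integral closed subschemes of $\cK$ are again affinoid models. Both sides are additive over components, so we may assume that $\cK$ is integral. The case $n=0$ is \eqref{eq:length}. For $n>0$, choose a rational section $\sigma$ of $\cL_n$ that is a generator at all generic points of $\cK_\red$. Then all components of the cycle $\dv(\sigma)$ are flat, and $v(\sigma)=0$ at all vertices. Put $Q'=c_1(\cL_1)\cdots c_1(\cL_{n-1})$ and $\eta=\phi_\cD\bar Q'$. Since $d'd''\phi_\cD$ is the curvature of $\cO(\cD)$, Step 1 shows that $d'd''\eta$ is supported on vertices. By (D5) and induction,
\[
\int_{K^\circ}\phi_\cD\,\bar Q=\int_{\dv(\sigma)}\phi_\cD\,\bar Q'=\deg\big(Q'\cap(\cD\cdot\dv(\sigma))\big).
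\]
This is \eqref{eq:step2}, because intersection with Cartier divisors is commutative \cite[Thm.~2.4, \S20.1]{Ful}.

\emph{Step 3: The masses.} Fix a vertex $x$. Consider the functions $\phi_\cD$ for all vertical Cartier divisors $\cD$ on admissible blow-ups of $\cK$. They form a group that contains $1$, separates points and is stable under maxima. By Stone--Weierstrass, one of them is positive at $x$ and negative on $\partial K$ and at the finitely many other vertices. Its maximum with $0$ is $\phi_\cD$ for an effective divisor $\cD$ on some admissible blow-up. This function has compact support in $K^\circ$, so $\cD$ is proper by Lem.~\ref{lem:interior}. The left side of \eqref{eq:step2} is now $\phi_\cD(x)$ times the mass of $\bar Q$ at $x$. By \eqref{eq:length}, the right side is $\sum_y\phi_\cD(y)M_y(Q)=\phi_\cD(x)M_x(Q)$.
\end{proof}

\subsection{Chern Classes on the Special Fiber}\label{ss:chern}
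Let $S$ be a separated scheme, locally of finite type over $\kappa$. A \emph{Chern polynomial} on $S$ is a polynomial with rational coefficients in Chern classes of perfect complexes on $S$. It acts on the Chow groups of proper $\kappa$-schemes over $S$ \cite[Tag 0ESY]{Stacks}. For $P$ and $Q$ homogeneous of degree $p$, we write $P\equiv Q$ if they have the same degree on every proper $p$-dimensional subvariety of $S$. This relation is stable under products and pullbacks.

\begin{lem}\label{lem:vanish}
Let $\cK$ be an affinoid model, $T\subseteq\cK_\red$ a closed subset, and $Q$ a homogeneous polynomial in first Chern classes of line bundles on $\cK$. If $Q\equiv0$ on $T$, then $\bar Q=0$ on $\tube T$.
\end{lem}
\begin{proof}
Assume otherwise and let $p=\deg Q$. Then there are an open $U\subseteq\tube T$, toric coordinates $f$ on $U$ and a tropical cycle $C$ such that $\bar Q\vert_U=t_f^\star(C)$ is nonzero on the skeleton $\Sigma(U,f)$. Recall that $t_f^\star(C)$ is characterized by its pushforwards from compact polyhedral sets $H\subseteq\Sigma(U,f)$. These equal $t_{f,*}(H)\wedge C$ away from $t_f(\partial H)$ \cite[Lem.~2.37, Prop.~2.38]{Mih}. So one of these tropical cycles has an $(n-p)$-dimensional cell of nonzero weight.

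After reordering, the first $n-p$ coordinates are injective on this cell. Choose an inner point of the cell at which they take rational values $a_i$. By the same characterization,
\[
\bar Q\wedge\bigwedge_{i=1}^{n-p}d'd''\max\{v(f_i),a_i\}
\]
has nonzero mass at some $y\in U$. On a suitable chart of $\cK$ at $y$, multiples of the functions $\max\{v(f_i),a_i\}$ come from Cartier divisors $\cD_i$. Prop.~\ref{prop:mass} gives $\deg(Q\cap\cD_1\cdots\cD_{n-p}\cdot[W_y])\neq0$. This is impossible because $W_y$ maps to $T$.
\end{proof}

\begin{lem}\label{lem:split}
Let $\cK$ be an affinoid model and $P$ a homogeneous Chern polynomial on a closed subset $T\subseteq\cK_\red$. There is an admissible blow-up $\cK'\to\cK$ such that the preimage of $T$ is a finite union of closed subsets $T_j$ with the following property. On each $T_j$ we have $P\equiv Q_j$, where $Q_j$ is a polynomial in first Chern classes of line bundles on $\cK'$.
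\end{lem}
\begin{proof}
The conclusion persists under further blow-ups, and we use noetherian induction on $T$. Let $W$ be an irreducible component of $T$. It is quasi-projective, so $P\vert_W$ is a polynomial in Chern classes of vector bundles. There is a blow-up $W'\to W$ in a nonzero ideal on which these bundles have complete flags. Blow up the preimage of this ideal in $\cO_\cK$. The strict transform of $W$ is then $W'$.

Each line bundle in the flags is of the form $\mathfrak a\otimes\mathfrak b^{-1}$ with invertible ideals $\mathfrak a,\mathfrak b\subseteq\cO_{W'}$. Blow up the preimages of these ideals as well. This does not change $W'$, and the preimages become line bundles that extend $\mathfrak a$ and $\mathfrak b$. So $P$ has the required form on $W'$. All centers lie above a nowhere dense closed subset of $W$. We conclude by applying the induction hypothesis to the union of this subset with the other components of $T$.
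\end{proof}

Let $P$ be a homogeneous Chern polynomial on a closed subset $S\subseteq\cX_\red$, and let $x\in\tube S$. By Lem.~\ref{lem:split}, there are a chart $\cK$ at $x$ and a polynomial $Q$ in first Chern classes of line bundles on $\cK$ such that $P\equiv Q$ on $W_x\subseteq\cK_\red$. Consider $\bar Q$ on the open neighborhood $\tube{W_x}\subseteq K^\circ$ of $x$. If $y$ lies in two such neighborhoods, then Lem.~\ref{lem:vanish}, applied on a common chart at $y$, shows that the two forms agree near $y$. So they glue.

\begin{defn}
The resulting form $\omega(P)\in B(\tube S)$ is the \emph{Chern $\delta$-form} of $P$.
\end{defn}

By construction, $\omega(P)$ is $d'$- and $d''$-closed and depends only on $P$ modulo $\equiv$. The map $\omega$ respects sums and products. It commutes with shrinking $S$ and with pullback along morphisms of models. We have $\omega(c_1(\cL))=c_1(\bar\cL)$ for line bundles $\cL$ on $\cX$. Finally, Prop.~\ref{prop:mass} gives
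\begin{equation}\label{eq:mass}
\omega(P)=\sum_{x\in\tube S}M_x(P)\,\delta_x\qquad\text{if }\deg P=n.
\end{equation}

\subsection{Bundles on Divisors}
Let $\iota:\cE\hookrightarrow\cX$ be an effective Cartier divisor and put $U=\tube{\cE_\red}=\{x\in X^\circ\mid\phi_\cE(x)>0\}$.

\begin{lem}\label{lem:extend}
Let $P$ be a homogeneous Chern polynomial on $\cE_\red$. There is a unique $\delta$-form $[\cE,P]$ on $X^\circ\setminus E$ with the following two properties. It equals $\phi_\cE\,\omega(P)$ on $U\setminus E$. It is locally a finite sum $\sum u_j\alpha_j$, with $\delta$-forms $\alpha_j$ and pws functions $u_j$ that vanish outside $U$.
\end{lem}
\begin{proof}
On every skeleton, $\{\phi_\cE=0\}$ is a closed piecewise linear subspace. By (D1), a sum $\sum u_j\alpha_j$ as above has coefficient zero on all polyhedra in this subspace. So it is determined by its restriction to $U$. This proves uniqueness.

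It remains to construct the form on a chart $\cK$ with $K\cap E=\emptyset$. There, $\cE$ is a vertical Cartier divisor. Apply Lem.~\ref{lem:split} to $T=\cE_\red$ and let $\mathfrak a_1,\ldots,\mathfrak a_l$ be the ideals of the $T_j$. For large $m$, the ideals $\mathfrak b_j=\cO(-\cE)+(\mathfrak a_1\cdots\mathfrak a_j)^m$ decrease from $\mathfrak b_0=\cO$ to $\mathfrak b_l=\cO(-\cE)$. After blowing them up, we have $\mathfrak b_j=\mathfrak b_{j-1}(-\cD_j)$ with effective Cartier divisors $\cD_j$ that lie above $T_j$. Thus
\begin{equation}\label{eq:decomp}
\cE=\sum_j\cD_j,\qquad P\equiv Q_j\text{ on }(\cD_j)_\red.
\end{equation}
We have $\bar Q_j=\omega(P)$ on the open set $\{\phi_{\cD_j}\neq0\}$. So $\sum_j\phi_{\cD_j}\bar Q_j$ has both properties.
\end{proof}

By uniqueness, $[\cE,P]$ commutes with all pullbacks under which $\cE$ remains a Cartier divisor. Assume that $\deg P=n$. Then \eqref{eq:length} and \eqref{eq:mass} show that $[\cE,P]$ is a sum of Dirac measures at vertices. The finitely many vertices above the generic point $\xi$ of a proper $n$-dimensional component $W\subseteq\cE_\red$ carry total mass
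\begin{equation}\label{eq:total}
\len(\cO_{\cE,\xi})\cdot\deg(P\cap[W]).
\end{equation}

Put $\varepsilon=c_1(\cO(\cE))$. For a vector bundle $V$ of constant rank on $\cE$, we define homogeneous Chern polynomials $P_p(V)$ by
\begin{equation}\label{eq:P}
\sum_{p\geq0}P_p(V)=\ch(V)\cdot\frac{1-\exp(-\varepsilon)}{\varepsilon}.
\end{equation}

\begin{lem}\label{lem:PL}
For every $\eta\in B_c^{n-r,n-r}(X^\circ)$,
\[
\int_{X^\circ\setminus E}[\cE,P_{r-1}(V)]\wedge d'd''\eta+\int_{E^\circ}\omega(P_{r-1}(V))\wedge\eta=\int_{X^\circ}\omega(\ch_r(\iota_*V))\wedge\eta.
\]
\end{lem}
\begin{proof}
Write $P=P_{r-1}(V)$. The first integrand vanishes near $E$ by (D2), applied to $\omega(P)\wedge d'd''\eta$. Using a cut-off function of $\phi_\cE$, we may assume that $\eta$ has support in $U$ or in $X^\circ\setminus E$.

Consider the first case. The complex $L\iota^*\iota_*V$ has homology $V$ and $V(-\cE)$, so $\ch_r(\iota_*V)\equiv\varepsilon P$ on $\cE_\red$. The claim is then (D5) on $U$ for the test form $\omega(P)\wedge\eta$.

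In the second case, Stokes' Theorem reduces us to $d'd''[\cE,P]=\omega(\ch_r(\iota_*V))$. We work on a chart as in \eqref{eq:decomp}, where the left side is $\omega(\sum_jc_1(\cO(\cD_j))Q_j)$. On a projective $r$-dimensional variety $W\subseteq\cK_\red$, this polynomial has degree
\[
\sum_j\deg\big(Q_j\cap(\cD_j\cdot W)\big)=\deg\big(P\cap(\cE\cdot W)\big).
\]
The right side equals $\deg(\ch_r(\iota_*V)\cap[W])$. If $W\subseteq\cE$, this was just observed. Otherwise $\cE\cap W$ is a Cartier divisor on $W$, and it is Riemann--Roch for this regular immersion \cite[Cor.~18.1.2]{Ful}.
\end{proof}

\section{Perfect Complexes}\label{s:adams}

\subsection{Diagonalization}
In this subsection, $\cX$ is any locally noetherian formal scheme. A complex is \emph{supported on} $\cZ=V(\cI)$ if its cohomology sheaves are locally annihilated by a power of $\cI$. Let $\cF$ be a perfect complex that is supported on $\cZ$. The following construction is a variant of the one in \cite{HL}.

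Locally represent $\cF$ by a bounded complex $(F^i,d^i)$ of finite free modules, and put $\rho_i=\sum_{j\leq i}(-1)^{i-j}\operatorname{rk}F^j$. For $l\geq0$, let $\mathfrak d_{i,l}$ be the ideal of $(\rho_i-l)$-minors of $d^i$, where minors of size $\leq0$ are $1$. These ideals do not change when we add a shift of $[\cO\xrightarrow{1}\cO]$. Over a local ring, every representative arises from the minimal one in this way. Hence the $\mathfrak d_{i,l}$ are globally defined.

We call $(\cZ,\cF)$ \emph{diagonal} if $\cI$ and all $\mathfrak d_{i,l}$ are invertible. The \emph{diagonalization} $b:\cX'\to\cX$ is obtained by blowing up first $\cI$ and then the locally finite product of the $\mathfrak d_{i,l}$. It is universal for making the pair diagonal, and it commutes with flat base change. Each $\mathfrak d_{i,l}$ locally contains a power of $\cI$, so $b$ is an isomorphism away from $\cZ$.

\begin{lem}\label{lem:diag}
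Let $(\cZ,\cF)$ be diagonal. Then each $H^i(\cF)$ has a canonical, locally finite filtration whose graded pieces are vector bundles $V_{ij}$ on effective Cartier divisors $\cE_{ij}$, $j\geq1$. Their formation commutes with all pullbacks under which the pair remains diagonal.
\end{lem}
\begin{proof}
The $(\rho_i+1)$-minors of $d^i$ are killed by a power of $\cI$ and hence vanish. Locally, an invertible ideal of matrix entries is generated by one of the entries. Row and column operations therefore bring $d^i$ into diagonal form, with $\rho_i$ nonzero divisors that successively divide each other. Comparing ranks, we see that $\cF$ is locally a sum of shifts of complexes $[\cO\xrightarrow{f}\cO]$, and that
\[
H^i(\cF)\cong\bigoplus_{j\geq1}\cO/\mathfrak f_j,\qquad\mathfrak f_j=\mathfrak d_{i-1,j-1}\,\mathfrak d_{i-1,j}^{-1}\subseteq\mathfrak f_{j+1}.
\]
Let $\cE_{ij}$ be defined by $\mathfrak f_j\mathfrak f_{j+1}^{-1}$, and put $V_{ij}=\mathfrak f_{j+1}H^i(\cF)/\mathfrak f_jH^i(\cF)$. The local description shows that $V_{ij}$ is locally free of rank $j$ on $\cE_{ij}$. It also shows the compatibility with pullback.
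\end{proof}

For general $(\cZ,\cF)$, we call the pairs $(\cE_{ij},V_{ij})$ on the diagonalization the \emph{pieces} of $\cF$.

\begin{defn}
We say that $(\cZ,\cF)$ is \emph{of Koszul type of rank $r$} in either of two cases. In the first, $\cZ$ is a local complete intersection of codimension $r$ and $\cF=\cO_\cZ$; we let $N$ be the normal bundle. In the second, $\cF$ is the Koszul complex of an arbitrary section of a rank $r$ vector bundle and $\cZ$ is its zero locus; we let $N$ be the restriction of this bundle to $\cZ$.
\end{defn}

In both cases, $\cF\Lot\cO_\cZ$ has homology $\Lambda^\bullet N^\vee$. Let $\cE$ be the exceptional divisor of the blow-up $b$ of $\cZ$, and let $N'$ be the bundle $b^*N/\cO(\cE)$ on $\cE$. Locally, $Lb^*\cF$ is the Koszul complex of $(f,0,\ldots,0)$ for an equation $f$ of $\cE$. So $b$ is the diagonalization, and restriction to $\cE$ identifies $H^{-p}(Lb^*\cF)$ with $\Lambda^pN'^\vee\subseteq\Lambda^pb^*N^\vee$. By \cite[Ex.~3.2.5]{Ful},
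\begin{equation}\label{eq:koszul}
\begin{aligned}
\ch(\cF\vert_\cZ)&=c_r(N)\td(N)^{-1},\\
\sum_{i,j,p}(-1)^iP_p(V_{ij})&=c_{r-1}(N')\td(N)^{-1}.
\end{aligned}
\end{equation}

\subsection{The Second Adams Operation}
Let now $\cX$ be noetherian, and let $K_0^\cZ(\cX)$ be the Grothendieck group of perfect complexes supported on $\cZ$. These complexes are not assumed to have global resolutions by vector bundles, so we construct the operation of \cite{GS} directly.

On any ringed space, the functors $L\Lambda^2$, $LS^2$ and $L\Gamma^2$ are defined on complexes in nonpositive degrees by means of flat simplicial resolutions \cite[I.4.2]{Ill}. They commute with pullback. Hence they can be computed from local free representatives, and they preserve perfectness and supports.

\begin{lem}\label{lem:psi}
There is a unique endomorphism $\psi$ of $K_0^\cZ(\cX)$ such that $\psi[M]=[M\Lot M]-2[L\Lambda^2M]$ for all $M$ in nonpositive degrees. It commutes with pullback and has the following properties.
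\begin{enumerate}
\item $\psi(xy)=\psi(x)\psi(y)$ in $K_0^{\cY\cap\cZ}(\cX)$ for $x\in K_0^\cZ(\cX)$ and $y\in K_0^\cY(\cX)$.
\item Let $V$ be a vector bundle on an effective Cartier divisor $\iota:\cE\hookrightarrow\cX$, and let $L=\cO(-\cE)\vert_\cE$. Then $\psi[\iota_*V]=\iota_*(\psi[V]\cdot(1+[L]))$ in $K_0^\cE(\cX)$.
\end{enumerate}
\end{lem}
\begin{proof}
A triangle $M'\to M\to M''$ in nonpositive degrees is represented by a short exact sequence of flat simplicial modules. So $L\Lambda^2M$ has a filtration with graded pieces $L\Lambda^2M'$, $M'\Lot M''$ and $L\Lambda^2M''$. Thus $\psi$ is additive. In particular $\psi[M[2]]=\psi[M]$, and $\psi$ extends to all perfect complexes by even shifts.

(1) For flat modules there are natural exact sequences
\begin{gather*}
0\to\Lambda^2M\to M\otimes M\to S^2M\to0,\\
0\to\Gamma^2M\to M\otimes M\to\Lambda^2M\to0,\\
0\to\Gamma^2M\otimes\Lambda^2M'\to\Lambda^2(M\otimes M')\to\Lambda^2M\otimes S^2M'\to0.
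\end{gather*}
Writing $\lambda$ for the class of $L\Lambda^2$, they give $\lambda(xy)=(x^2-\lambda x)\lambda y+\lambda x\,(y^2-\lambda y)$. This implies the claim.

(2) Let $M=\iota_*V$. The homology of $M\Lot M$ is $H_0=V\otimes V$ and $H_1=V\otimes V\otimes L$. We claim that the homology of $L\Lambda^2M$ is $H_0=\Lambda^2V$ and $H_1=\Gamma^2V\otimes L$, the latter through the map $L\Lambda^2M\to M\Lot M$. This can be checked locally, where $M=\bigoplus_aC\cdot e_a$ with $C=\cO_\cE$. Then
\[
L\Lambda^2M=\bigoplus_aL\Lambda^2C\ \oplus\ \bigoplus_{a<a'}C\Lot C.
\]
The resolution $[\cO(-\cE)\to\cO]$ gives $LS^2C=C$. So $L\Lambda^2C$ has homology only in degree $1$, and it maps isomorphically to $H_1(C\Lot C)$. Moreover, exchanging the factors acts by $-1$ on $H_1(C\Lot C)$. Hence $H_1(L\Lambda^2M)$ maps isomorphically onto the span of the tensors $e_a\otimes e_a$ and $e_a\otimes e_{a'}+e_{a'}\otimes e_a$, as claimed. Now (2) follows from $[\Gamma^2V]=[V]^2-[\Lambda^2V]$.
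\end{proof}

\subsection{Leading Terms}
Assume in this subsection that $\cX$ is noetherian and that $S=\cX_\red$ is proper over a field. The dimension of a closed formal subscheme is the maximal dimension of its local rings.

Let $G$ be the rational Grothendieck group of coherent sheaves on $S$. By d\'evissage, every coherent sheaf on a closed sub\emph{scheme} of $\cX$ has a class in $G$, and there is an Euler characteristic $\chi:G\to\mathbb Q$. Let $G_{\leq d}$ be the span of the sheaves of dimension $\leq d$. We use the Riemann--Roch isomorphism $\tau:G\to\mathrm{CH}_\bullet(S)_{\mathbb Q}$ of \cite[Thm.~18.3, Cor.~18.3.2]{Ful}. It commutes with proper pushforward, and the top term of $\tau[\cG]$ is the cycle of $\cG$. So it identifies $G_{\leq d}$ with $\mathrm{CH}_{\leq d}(S)_{\mathbb Q}$. For a perfect complex $\cF$ and $u\in G$, we have
\begin{equation}\label{eq:RR}
\tau(\psi^e[\cF]\cdot u)=\sum_p2^{ep}\ch_p(\cF)\cap\tau(u).
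\end{equation}
Indeed, by Chow's Lemma $G$ is spanned by direct images from projective varieties. On these, $\cF$ is a complex of vector bundles and \eqref{eq:RR} is the module property of $\tau$.

Let $\cF$ be perfect and supported on $\cZ$. Let $\cY$ be a closed formal subscheme of dimension $\leq r$ such that $\cY\cap\cZ$ is a scheme, and let $\cG$ be a coherent sheaf on $\cY$. The derived tensor product then defines classes $\psi^e[\cF]\cdot[\cG]\in G$.

\begin{prop}\label{prop:poly}
There are unique $a_p\in G_{\leq r-p}$ such that, for all $e\geq0$,
\[
\psi^e[\cF]\cdot[\cG]=\sum_{p=0}^r2^{ep}a_p.
\]
In particular, the limit $\chi_r(\cF,\cG):=\lim_{e\to\infty}2^{-er}\chi(\psi^e[\cF]\cdot[\cG])$ exists. Moreover:
\begin{enumerate}
\item If $\cG$ is supported on a scheme and has $r$-cycle $[\cG]_r$, then $\chi_r(\cF,\cG)=\deg(\ch_r(\cF)\cap[\cG]_r)$.
\item Let $\dim(\cY\cap\cZ)<r$ and let $(\cE_{ij},V_{ij})$ be the pieces of $\cF\vert_\cY$. Then
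\[
\chi_r(\cF,\cO_\cY)=\sum_{i,j}(-1)^i\deg\big(P_{r-1}(V_{ij})\cap[\cE_{ij}]_{r-1}\big).
\]
\item If $(\cZ,\cF)$ is of Koszul type of rank $r$, then $\chi_r(\cF,\cG)=\chi(\cF\Lot\cG)$.
\end{enumerate}
\end{prop}
\begin{proof}
Uniqueness follows from the Vandermonde determinant. If $\cG$ is supported on a scheme, then existence and (1) follow from \eqref{eq:RR}.

In general, let $b:\cY'\to\cY$ be the diagonalization of $\cF\vert_\cY$. Let $\cG'$ be the quotient of $b^*\cG$ by its $\cI$-power torsion. The cone of $\cG\to Rb_*\cG'$ has bounded coherent cohomology, and this is killed by a power of $\cI$. (By formal GAGA, this may be checked for the algebraic blow-up over an affine open.) So the cone is covered by the first case. By the projection formula, it remains to treat $\psi^e[Lb^*\cF]\cdot[\cG']$.

By Lem.~\ref{lem:diag}, this class is an alternating sum of classes $\psi^e[\iota_*V]\cdot[\cG']$, where $(\cE,V)$ runs through the pieces. Each $\cE$ is a scheme of dimension $\leq r-1$ that is proper over $\cY$. Its local equations are nonzero divisors on $\cG'$. Iterating Lem.~\ref{lem:psi} (2) gives
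\[
\psi^e[\iota_*V]\cdot[\cG']=\psi^e[V]\cdot\big(1+[L]+\ldots+[L]^{2^e-1}\big)\cdot[\cG'\vert_\cE].
\]
By \eqref{eq:P}, the image of this class under $\tau$ is
\begin{equation}\label{eq:expansion}
\sum_{p\geq1}2^{ep}\,P_{p-1}(V)\,\frac{\varepsilon}{1-\exp(-\varepsilon)}\cap\tau[\cG'\vert_\cE].
\end{equation}
The coefficient of $2^{ep}$ has dimension $\leq r-p$, which proves existence.

In case (2), the cone has dimension $<r$ and does not contribute to $a_r$. Moreover $\cG'=\cO_{\cY'}$, and the coefficient of $2^{er}$ in \eqref{eq:expansion} is $P_{r-1}(V)\cap[\cE]_{r-1}$. In case (3), the two identities \eqref{eq:koszul} show that neither the cone nor the alternating sum of the terms \eqref{eq:expansion} contributes to $a_p$ for $p<r$. So $a_r=[\cF]\cdot[\cG]$.
\end{proof}

\begin{prop}\label{prop:regular}
Assume in addition that the local rings of $\cX$ at closed points are regular of dimension $r+s$, and that $\dim\cZ\leq s$. Then
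\[
\psi^e[\cF]\cdot\psi^f[\cG]=2^{er+fs}\,[\cF]\cdot[\cG]\qquad\text{in $G$, for all $e,f\geq0$.}
\]
In particular, $\chi_r(\cF,\cG)=\chi(\cF\Lot\cG)$.
\end{prop}
\begin{proof}
All coherent sheaves on $\cX$ are perfect. So $G=K_0^S(\cX)_{\mathbb Q}$, and $\psi$ acts on $G$. Let $W\subseteq S$ be a $d$-dimensional subvariety with generic point $w$. The class $\psi[\cO_W]$ is represented by complexes supported on $W$. Over the regular ring $\widehat\cO_{\cX,w}$, the residue field is the derived tensor product of $r+s-d$ modules $\cO/(t)$. By Lem.~\ref{lem:psi}, we obtain $\psi[\cO_W]\equiv2^{r+s-d}[\cO_W]$ modulo $G_{\leq d-1}$. Hence all eigenvalues of $\psi$ on $G_{\leq d}$ are $\geq2^{r+s-d}$.

For fixed $f$, the class $\psi^f[\cG]$ is a linear combination of coherent sheaves on $\cY$. By Prop.~\ref{prop:poly}, the class $u(e,f)=\psi^e[\cF]\cdot\psi^f[\cG]$ is therefore a polynomial of degree $\leq r$ in $2^e$. Its coefficients are fixed linear combinations of $u(0,f),\ldots,u(r,f)$. Now apply Prop.~\ref{prop:poly} to these classes, with the roles of $\cY$ and $\cZ$ exchanged. We find
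\[
u(e,f)=\sum_{p\leq r,\ q\leq s}2^{ep+fq}a_{pq},\qquad a_{pq}\in G_{\leq s-q}.
\]
By Lem.~\ref{lem:psi} (1) we have $\psi u(e,f)=u(e+1,f+1)$, and hence $\psi a_{pq}=2^{p+q}a_{pq}$. If $a_{pq}\neq0$, then the first paragraph gives $p+q\geq r+q$, so $p=r$. By symmetry, also $q=s$.
\end{proof}

We record the special case $\cX=\cY=\Spf\widehat R$ of the last two propositions.

\begin{cor}\label{cor:local}
Let $R$ be a noetherian local ring of dimension $r\geq1$. Let $F$ be a perfect complex over $R$ that is supported on an artinian subscheme, with pieces $(\cE_{ij},V_{ij})$. Let $\chi$ denote the alternating sum of lengths. Then
\[
\mu(F):=\lim_{e\to\infty}2^{-er}\chi(\psi^e[F])=\sum_{i,j}(-1)^i\deg\big(P_{r-1}(V_{ij})\cap[\cE_{ij}]_{r-1}\big),
\]
where degrees are taken over the residue field of $R$. If $R$ is regular, or if $F$ is a Koszul complex on $r$ elements, then $\mu(F)=\chi(F)$.
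\end{cor}

\section{Intersection Theory}\label{s:int}

\subsection{Green Forms}
From now on, $\cX$ is again a model of formal dimension $n+1$, and $\cF$ is a perfect complex supported on $\cZ$. Let $b:\cX'\to\cX$ be the diagonalization. It identifies $X'^\circ\setminus b^{-1}(Z)$ with $X^\circ\setminus Z$.

\begin{defn}\label{def:g}
Let $(\cE_{ij},V_{ij})$ be the pieces of $\cF$. For $r\geq1$, we put
\begin{align*}
\omega_r(\cF)&=\omega(\ch_r(\cF))\in B^{r,r}(X^\circ),\\
g_r(\cF)&=\sum_{i,j}(-1)^i\,[\cE_{ij},P_{r-1}(V_{ij})]\in B^{r-1,r-1}(X^\circ\setminus Z).
\end{align*}
\end{defn}

The sum is locally finite. A morphism of models $h:\cX_1\to\cX$ lifts to diagonalizations. So Lems.~\ref{lem:diag} and \ref{lem:extend} imply
\begin{equation}\label{eq:functorial}
h^*g_r(\cF)=g_r(Lh^*\cF)\qquad\text{on }X_1^\circ\setminus h^{-1}(Z).
\end{equation}
If $(\cZ,\cF)$ is of Koszul type of rank $r$, then \eqref{eq:koszul} gives $g_r(\cF)=[\cE,c_{r-1}(N')]$. Since $\phi_\cE=\phi_\cZ$ and $c_{r-1}(N')=\sum_{i<r}c_i(N)(-\varepsilon)^{r-1-i}$, this proves \eqref{eq:lci}.

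Assume that $Z$ has codimension $\geq r$ in $X$. To each irreducible component $Z_a$ of codimension $r$, we attach the multiplicity $\mu_a=\mu(\cF_z)$ of Cor.~\ref{cor:local}. Here $z$ is a generic point of $Z_a$ in the spectrum of the algebra of any affinoid domain that meets $Z_a$. The number $\mu_a$ is independent of this choice because it is a limit of combinations of generic lengths of coherent sheaves. If $X$ is regular at $z$, or if $\cF$ is of Koszul type of rank $r$, then $\mu_a=\sum_i(-1)^i\len H^i(\cF_z)$. So the next result contains Thm.~\ref{thm:A}.

\begin{thm}\label{thm:green}
Let $Z$ have codimension $\geq r$ in $X$. Then, for every $\eta\in B_c^{n-r,n-r}(X^\circ)$,
\[
\int_{X^\circ\setminus Z}g_r(\cF)\wedge d'd''\eta+\sum_a\mu_a\int_{Z_a^\circ}\eta=\int_{X^\circ}\omega_r(\cF)\wedge\eta.
\]
\end{thm}
\begin{proof}
The form $d'd''\eta$ vanishes near $Z$ by (D2), so the first integral is defined. By a partition of unity and \eqref{eq:functorial}, we may assume that $\cX$ is an affinoid model over some $\Spf A$. Then all data are algebraic over $A$.

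Apply Lem.~\ref{lem:PL} to $b^*\eta$ and each piece, and take the alternating sum. We have $\ch_r(Lb^*\cF)\equiv\sum(-1)^i\ch_r(\iota_*V_{ij})$. By (D2), integrals over $X'^\circ$ do not see the divisor $b^{-1}(Z)$. It remains to show that
\begin{equation}\label{eq:residue}
\sum_{i,j}(-1)^i\int_{E_{ij}^\circ}\omega(P_{r-1}(V_{ij}))\wedge b^*\eta=\sum_a\mu_a\int_{Z_a^\circ}\eta.
\end{equation}

\emph{Claim: Let $q:\mathcal C\to\Spec A$ be projective, with $\mathcal C$ integral and flat over $\cO_k$. Assume that its generic fiber $C$ has dimension $n-r+p$ and maps to $Z$. Let $P$ be a homogeneous polynomial of degree $p$ in Chern classes of vector bundles on $\mathcal C$. Then}
\[
\int_{C^\circ}\omega(P)\wedge q^*\eta=\int_{q_*(P\cap[C])}\eta.
\]
Here $q_*(P\cap[C])$ is a well-defined cycle because $\dim Z\leq n-r$.

We use induction on $p$. Let $p=0$. If $\dim q(C)<n-r$, then both sides vanish. Otherwise, $C\to q(C)$ is finite flat outside a nowhere dense Zariski closed subset, and we use (D2) and (D4). Let $p>0$. A blow-up of $\mathcal C$ changes neither side. So we may assume that the bundles have complete flags, and then that $P=c_1(\cL)P'$. The form $\eta\vert_{q(C)}$ is closed for degree reasons, so $\omega(P')\wedge q^*\eta$ is closed. By (D5), the left side equals the integral of this form over the divisor of a rational section of $\cL$ on $C$. The claim follows by induction, applied to the closures of the components of this divisor.

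By the claim, the left side of \eqref{eq:residue} is the integral of $\eta$ over the cycle $\sum(-1)^ib_*(P_{r-1}(V_{ij})\cap[E_{ij}])$. The coefficient of $Z_a$ in this cycle can be computed over the local ring of $\Spec A$ at the generic point of $Z_a$. It equals $\mu_a$ by Cor.~\ref{cor:local}.
\end{proof}

\subsection{Relation with Euler Characteristics}

\begin{thm}\label{thm:main}
Let $\cX$ be a model and $\cF$ a perfect complex supported on $\cZ$. Let $\cY\subseteq\cX$ be a flat closed formal subscheme, purely of formal dimension $r$, such that $\cY\cap\cZ$ is a proper scheme. Then $g_r(\cF)\vert_{Y^\circ}$ has finite support and
\[
\int_{Y^\circ}g_r(\cF)=\lim_{e\to\infty}2^{-er}\chi\big(\psi^e[\cF]\cdot[\cO_\cY]\big).
\]
This number equals $\chi(\cF\Lot\cO_\cY)$ in each of the following cases.
\begin{enumerate}
\item $(\cZ,\cF)$ is of Koszul type of rank $r$.
\item $\cX$ is regular and $\dim\cZ\leq n+1-r$.
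\end{enumerate}
\end{thm}
The limit is formed on the completion of $\cX$ along $\cY\cap\cZ$, which is noetherian and has proper reduced subscheme.

\begin{proof}
The scheme $\cY\cap\cZ$ is killed by a power of $\pi$. So $Y\cap Z=\emptyset$, and $\dim(\cY\cap\cZ)<r$ by flatness. Note that $\cY$ is itself a model, with generic fiber of dimension $r-1$. Let $(\cE_{ij},V_{ij})$ be the pieces of $\cF\vert_\cY$. By \eqref{eq:functorial},
\[
g_r(\cF)\vert_{Y^\circ}=\sum_{i,j}(-1)^i[\cE_{ij},P_{r-1}(V_{ij})].
\]
The $\cE_{ij}$ are proper schemes, and almost all of them are empty. By \eqref{eq:total}, the form has finite support and
\[
\int_{Y^\circ}g_r(\cF)=\sum_{i,j}(-1)^i\deg\big(P_{r-1}(V_{ij})\cap[\cE_{ij}]_{r-1}\big).
\]
Completion along $\cY\cap\cZ$ does not change the pieces. So the sum is $\chi_r(\cF,\cO_\cY)$ by Prop.~\ref{prop:poly} (2). The last statement is Prop.~\ref{prop:poly} (3) in case (1), and Prop.~\ref{prop:regular} in case (2).
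\end{proof}

\begin{rmk}\label{rmk:old}
If $\cY\cap\cZ$ is artinian, then $c_i(N)\equiv0$ on its underlying set for all $i>0$. So \eqref{eq:lci} gives $g_\cZ\vert_{Y^\circ}=\gamma\vert_{Y^\circ}$. If $\cY$ is also Cohen--Macaulay, then the higher Tor sheaves vanish and we recover \eqref{eq:old}.

For arbitrary $\cZ$ such that $\cY\cap\cZ$ is a proper scheme, \eqref{eq:total} shows that $\int_{Y^\circ}\gamma=\deg((-\varepsilon)^{r-1}\cap[\cE])$. Here $\cE$ is the exceptional divisor of the blow-up of $\cY\cap\cZ$ in $\cY$. Thus $\gamma$ computes the degree of the Segre class of $\cY\cap\cZ$ in $\cY$.
\end{rmk}

\begin{thm}\label{thm:star}
Let $\cX$ be a regular model and write $n+1=r+s$ with $r,s\geq1$. Let $\cF$ be a perfect complex supported on $\cZ$, where $\dim\cZ\leq s$. Let $\cY$ be purely of formal dimension $r$, and let $\cY\cap\cZ$ be a proper scheme. Then
\begin{equation}\label{eq:ambient}
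\chi(\cF\Lot\cO_\cY)=\int_{X^\circ}g_{n+1}(\cF\Lot\cO_\cY).
\end{equation}
If the ideal $\cT\subseteq\cO_\cY$ of $\pi$-power torsion is supported on a proper scheme, then also
\begin{equation}\label{eq:star}
\chi(\cF\Lot\cO_\cY)=\int_{Y^\circ}g_r(\cF)+\int_{X^\circ\setminus Y}g_s(\cO_\cY)\wedge\omega_r(\cF).
\end{equation}
All these integrands have finite support.
\end{thm}
\begin{proof}
Apply Thm.~\ref{thm:main} to the complex $\cF\Lot\cO_\cY$ and to the formal subscheme $\cX$ itself. By Prop.~\ref{prop:regular} with $e=f$, the sequence in that theorem is constant. This proves \eqref{eq:ambient}.

The formal subscheme of $\cY$ defined by $\cT$ is flat, with generic fiber $Y$. It is empty or purely of dimension $r$. By Thm.~\ref{thm:main}, the first integral in \eqref{eq:star} equals $\chi(\cF\Lot\cO_\cY/\cT)$. Next, complete $\cX$ along the union of $\cY\cap\cZ$ and the support of $\cT$. Then Props.~\ref{prop:regular} and \ref{prop:poly} (1) give
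\begin{equation}\label{eq:torsion}
\chi(\cF\Lot\cT)=\deg(\ch_r(\cF)\cap[\cT]_r).
\end{equation}
We have to identify this number with the second integral.

Let $b:\cX'\to\cX$ be the diagonalization of $\cO_\cY$, with pieces $(\cE_{ij},V_{ij})$. The second integrand is $\sum(-1)^i[\cE_{ij},P_{s-1}(V_{ij})\ch_r(\cF)]$. By \eqref{eq:total}, a proper $n$-dimensional component $C\subseteq(\cE_{ij})_\red$ with generic point $\xi$ contributes
\[
(-1)^i\len(\cO_{\cE_{ij},\xi})\,\deg\big(\ch_r(\cF)\cap b_*(P_{s-1}(V_{ij})\cap[C])\big).
\]
The degree vanishes, and with it the mass at each vertex above $\xi$, unless $b(C)$ is an $r$-dimensional component $W$ of $\cY_\red$.

Let $w$ be the generic point of such a component $W$. The ring $\cO_{\cY,w}$ is artinian, so it equals $\cT_w$. Hence these $W$ are precisely the components of $[\cT]_r$. They are finite in number and proper, and so are the components of the $(\cE_{ij})_\red$ that map onto them. In particular, the integrand has finite support. The sum of the cycles
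\[
(-1)^i\len(\cO_{\cE_{ij},\xi})\,b_*(P_{s-1}(V_{ij})\cap[C])
\]
over all $(i,j,C)$ with $b(C)=W$ is a multiple of $[W]$. The factor can be computed over $\widehat\cO_{\cX,w}$, which is regular of dimension $s$. By Cor.~\ref{cor:local}, it is $\len\cO_{\cY,w}=\len\cT_w$. So the second integral equals \eqref{eq:torsion}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{The Form $\gamma$}
The terms with $i>0$ in \eqref{eq:lci} are needed both for intersection numbers and for the Green equation.

\begin{ex}
Let $\cX$ be the $\pi$-adic completion of $\mathbb P^3_{\cO_k}$, with coordinates $x_1,x_2,y_0,y_1$. For $m\geq1$, consider the lines
\[
\cZ=V(x_1,x_2),\qquad\cY=V(x_1-\pi^my_0,\ x_2-\pi^my_1).
\]
They meet in $\mathbb P^1$ over $\cO_k/\pi^m$. The Tor sheaves are $\cO$ and $\cO(-2)$ on this scheme, so $\cY\cdot\cZ=2m$. The function $\phi_\cZ\vert_Y=m$ is constant, so $\gamma\vert_Y=0$. On the other hand $N=\cO(1)^{\oplus2}$, and \eqref{eq:lci} gives $\int_Yg_\cZ=2m$.
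\end{ex}

\begin{prop}\label{prop:counter}
Let $r\geq2$ and let $\cZ$ be a line in the $\pi$-adic completion of $\mathbb P^{r+1}_{\cO_k}$. Then the current $\delta_Z+d'd''[\gamma]$ is not a $\delta$-form. Hence $\gamma$ is not a Green $\delta$-form, and \cite[Conj.~5.9]{Mih} fails in codimension $r$.
\end{prop}
\begin{proof}
Choose affine coordinates $x_1,\ldots,x_r,y$ with $\cZ=V(x_1,\ldots,x_r)$. Let $t=(u_1,\ldots,u_r,w)$ be the corresponding tropicalization map on the torus. Where all $u_i>0$, we have
\[
\phi_\cZ=\min\{u_1,\ldots,u_r\}-\min\{0,w\}.
\]
Put $\alpha=-d'd''\min\{u_1,\ldots,u_r\}$ and $\beta=-d'd''\min\{0,w\}$. Then $\beta$ is the hyperplane $\{w=0\}$ and $\alpha^{r-1}$ is the plane $\{u_1=\ldots=u_r\}$, cf.\ \cite[Lem.~5.7]{Mih}. Moreover, $\alpha^r=\beta^2=0$. On this region we obtain
\[
d'd''\gamma=-t^\star\big((\alpha-\beta)^r\big)=r\cdot t^\star\big[\{u_1=\ldots=u_r,\ w=0\}\big].
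\]
So the support of $d'd''\gamma$ contains the points $(c,\ldots,c,0)$, $c>0$, of the standard skeleton. They converge to the Gauss point of $Z$ as $c\to\infty$.

Assume that $\delta_Z+d'd''[\gamma]$ is a $\delta$-form. By (D3), it agrees with $d'd''\gamma$ on $X\setminus Z$. It has bidegree $(r,r)$ and $\dim Z=1<r$, so it vanishes near $Z$ by (D2). This is a contradiction.
\end{proof}

\subsection{The Remaining Hypotheses}

\begin{ex}\label{ex:torsion}
Let $\cX=\Spf\cO_k[\![z]\!]$, $\cZ=V(z)$ and $\cY=V(\pi)$. Then $\cY\cdot\cZ=1$, while $Y=\emptyset$ and $\omega_\cZ=0$. So \eqref{eq:star} fails without the condition on $\cT$.
\end{ex}

Our last result shows that the limit in Thm.~\ref{thm:main} cannot in general be replaced by the Euler characteristic, whatever the integrand.

\begin{prop}\label{prop:sharp}
Let $\cO_k=\kappa[\![\pi]\!]$. There are a model $\cX$ with hypersurface singularities, a perfect complex $\cF$ supported in codimension $3$, and two flat Cohen--Macaulay formal subschemes $\cY_1,\cY_2$ of dimension $3$ with the following properties. Both meet the support of $\cF$ in an artinian scheme, and $Y_1$ and $Y_2$ define the same cycle on $X$, but
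\[
\chi(\cF\Lot\cO_{\cY_1})\neq\chi(\cF\Lot\cO_{\cY_2}).
\]
In particular, no $\delta$-form $g$ satisfies $\int_{Y_i}g=\chi(\cF\Lot\cO_{\cY_i})$ for both $i$.
\end{prop}
\begin{proof}
Let $R=\kappa[\![\pi,x,y,z]\!]/(\pi x-yz)$ and $\mathfrak p=(\pi,y)$. Dutta--Hochster--McLaughlin \cite{DHM} construct an $R$-module $M$ of finite length and finite projective dimension with $\chi(M\Lot R/\mathfrak p)=-1$. Put $\cX=\Spf R[\![a,b]\!]$ and $\cF=M[\![a,b]\!]$.

The trivial square-zero extensions $R\oplus R$ and $R\oplus\mathfrak p$ are quotients of $R[\![a,b]\!]$, by sending $a$ and $b$ to generators of the second summand. Let $\cY_1$ and $\cY_2$ be their formal spectra. They are flat, and they are Cohen--Macaulay because $\mathfrak p$ is a maximal Cohen--Macaulay module. Both generic fibers have as cycle twice the generic fiber of $V(a,b)$. The two Euler characteristics differ by $\chi(M\Lot R/\mathfrak p)$. The final statement follows from (D4).
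\end{proof}

\end{document}
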